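\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\osucc}{osucc}
\DeclareMathOperator{\code}{code}

\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\cat}[1]{{}^\frown\langle #1\rangle}
\newcommand{\Col}{\textup{Col}}
\newcommand{\Add}{\textup{Add}}
\newcommand{\ON}{\textup{ON}}
\newcommand{\CH}{\textup{\textsf{CH}}}
\newcommand{\MM}{\textup{\textsf{MM}}}
\newcommand{\BFP}{\textup{\textsf{BFP}}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\rest}{\upharpoonright}
\renewcommand{\P}{\mathbb P}
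\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pcnf}{\P_{\textup{\textsf{CNF}}}}
\newcommand{\Pmnf}{\P_{\textup{\textsf{MNF}}}}
\newcommand{\Plnf}{\P_{\textup{\textsf{LNF}}}}

\title[Namba forcing, weak approximation, and CH]{Classical Namba forcing has the weak countable approximation property exactly when CH fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that classical Namba forcing, alone or followed by a countably closed forcing, has the weak $\omega_1$-approximation property if and only if the Continuum Hypothesis fails. Levine had derived the property from a principle about trees that is consistent relative to an inaccessible cardinal. More generally, for Miller-style and Laver-style Namba forcing over an arbitrary ideal on $\aleph_2$, we characterize the regular cardinals on which fresh functions are added. This answers two questions of Levine. We also show that $\MM$ yields stationarily many models that are indestructibly weakly guessing at all of their regular uncountable cardinals and are not internally unbounded. This answers a question of Cox and Krueger.
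\end{abstract}

\maketitle

\section{Background}

Namba \cite{Namba} and Bukovsk\'y \cite{Bukovsky} found forcings that give $\aleph_2$ countable cofinality and preserve $\aleph_1$. What these forcings do below $\aleph_2$ depends on the continuum: they add reals precisely when $\CH$ fails. We show here that the same dividing line governs the functions they add on $\omega_1$.\footnote{We follow \cite{Jech} for the basics of forcing.}

All ideals in this paper are proper and contain the finite sets. Let $\vec I=\seq{I_n}{n<\omega}$, where $I_n$ is an ideal on an infinite cardinal $\kappa_n$. We consider nonempty trees $p$ of finite sequences $s$ with $s(n)<\kappa_n$, and we write $\osucc_p(s)=\{\xi: s\cat{\xi}\in p\}$. A node $s\in p$ is \emph{splitting} if $\osucc_p(s)\notin I_{|s|}$. The \emph{Miller-style Namba forcing} $\Pmnf(\vec I)$ consists of the trees in which every node extends to a splitting node and every non-splitting node has exactly one immediate successor. The least splitting node of $p$ is $\stem(p)$. The \emph{Laver-style Namba forcing} $\Plnf(\vec I)$ consists of those $p\in\Pmnf(\vec I)$ in which every node extending the stem is splitting. Both forcings are ordered by inclusion, and we write $I$ for the constant sequence with value $I$. \emph{Classical Namba forcing} $\Pcnf$ is $\Pmnf(I)$ for the ideal $I$ of bounded subsets of $\aleph_2$.

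A function $F:\lambda\to\ON$ in an extension of $V$ is \emph{fresh} if $F\notin V$ but $F\rest\alpha\in V$ for all $\alpha<\lambda$. A forcing has the \emph{weak $\lambda$-approximation property} if it forces that there is no fresh function on $\lambda$. Cox and Krueger \cite{CK} introduced this weakening of Hamkins' approximation property. They observed that the weak $\omega_1$-approximation property fails for Namba forcing on $\aleph_2$ under $\CH$, and they asked whether it can ever hold.

Levine \cite{Levine} showed that it can. His hypothesis, $\BFP$, says that no $\omega_1$-preserving forcing adds a new cofinal branch to a tree of height and size $\aleph_1$. By work of Baumgartner \cite{Baumgartner}, this is consistent relative to an inaccessible cardinal. Levine proved that under $\BFP$, the iteration $\Pcnf\ast\dot\Q$ has the weak $\omega_1$-approximation property whenever $\dot\Q$ is countably closed. Related results for Laver-style forcings at $\aleph_\omega$ are due to Levine and Mildenberger \cite{LM} and to Jakob and Levine \cite{JL}. Our main theorem gives the exact hypothesis.

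\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item $\CH$ fails.
\item $\Pcnf$ has the weak $\omega_1$-approximation property.
\item $\Pcnf\ast\dot\Q$ has the weak $\omega_1$-approximation property for every $\Pcnf$-name $\dot\Q$ for a countably closed forcing.
\end{enumerate}
\end{theorem}

This contains Levine's theorem, since under $\CH$ the tree ${}^{<\omega_1}2$ refutes $\BFP$. The first question in \cite{Levine} asks for the consistency strength of (2), and we see that it is that of $\ZFC$. The second asks whether Laver-style forcing over the bounded ideal, or over other ideals on $\aleph_2$, can have the property. We obtain Theorem \ref{main} from a result that covers both styles, all ideals on $\aleph_2$, and all lengths.

\begin{theorem}\label{general}
Let $I$ be any ideal on $\aleph_2$, let $\P$ be $\Pmnf(I)$ or $\Plnf(I)$, and let $\dot\Q$ be a $\P$-name for a countably closed forcing. Let $\lambda$ be regular and uncountable in $V$, and let $G\ast H$ be $\P\ast\dot\Q$-generic. Then $V[G\ast H]$ contains a fresh function on $\lambda$ if and only if one of the following holds:
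\begin{enumerate}[(a)]
\item $\lambda$ has countable cofinality in $V[G]$;
\item $\lambda=\aleph_1^V$ and $V[G]$ has no new reals.
\end{enumerate}
Moreover, \textup{(b)} implies that $\CH$ holds in $V$.
\end{theorem}

\begin{corollary}\label{ideals}
Let $I$, $\P$, and $\dot\Q$ be as in Theorem \ref{general}.
\begin{enumerate}
\item $\P\ast\dot\Q$ has the weak $\lambda$-approximation property for all regular $\lambda\ge\aleph_3$.
\item If $I$ is countably complete, then $\P\ast\dot\Q$ has the weak $\omega_1$-approximation property if and only if $I$ is $\aleph_2$-complete and $\CH$ fails.
\end{enumerate}
\end{corollary}

Thus the regular cardinals on which $\Pcnf$ adds a fresh function are $\aleph_0$ and $\aleph_2$, together with $\aleph_1$ if $\CH$ holds. This is its fresh function spectrum in the sense of Fischer, Koelbing, and Wohofsky \cite{FKW}, who consider Namba forcing in the presence of $\CH$.

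The method also applies to guessing models. We use the following definitions from \cite{CK}. Let $N\prec H(\theta)$ have size $\aleph_1$ with $\omega_1\subseteq N$, and let $\lambda\in N$ be regular and uncountable. Then $N$ is \emph{weakly $\lambda$-guessing} if every $F:\sup(N\cap\lambda)\to\ON$ with cofinally many initial segments in $N$ extends to a function in $N$ with domain $\lambda$. It is \emph{indestructibly weakly guessing} if this holds for all such $\lambda$ in all $\omega_1$-preserving forcing extensions. It has \emph{uniform cofinality $\omega_1$} if $\sup(N\cap\lambda)$ has cofinality $\omega_1$ for all such $\lambda$ and for $\lambda=\theta$. It is \emph{internally unbounded} if each countable subset of $N$ is contained in a countable element of $N$.

\begin{theorem}\label{mm}
Assume $\MM$, and let $\theta>\aleph_\omega$ be regular. Then there are stationarily many $N\in P_{\omega_2}(H(\theta))$ that are indestructibly weakly guessing, have uniform cofinality $\omega_1$, and are not internally unbounded.
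\end{theorem}

The main theorem of Cox and Krueger is that this conclusion for $\theta=\aleph_{\omega+1}$ is consistent, given a supercompact cardinal with infinitely many measurables above it. They asked whether it follows from $\MM$ (\cite[Question 1]{CK}; see also \cite[Problem 7.7]{Mohammadpour}). Levine \cite{Levine} gave a partial answer, with guessing at $\lambda=\omega_1$.

The proof of Theorem \ref{general} has two parts. The first confines the initial segments of a fresh function to a small ground model tree. It develops the idea, taken from \cite{Levine,LM}, of assigning distinct initial segments to the successors of a splitting node. The second part replaces the appeal to $\BFP$: we show that the nodes of the small tree code all the reals. The idea that a rich enough family of sequences must code every real comes from Veli\v{c}kovi\'c and Woodin \cite{VW} and Groszek and Slaman \cite{GS}. Our coding uses ladders and stationary sets, somewhat in the spirit of Moore \cite{Moore}.

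\section{Namba Forcing and Direct Extensions}

The tools in this section are versions of standard arguments (see \cite{Namba}, \cite[Chapter XI]{Shelah}, and \cite{CM}). We include proofs because we need them for both splitting styles and with a countably closed tail.

Fix $\vec I$ and let $\kappa=\sup_n\kappa_n$. Let $\P$ be $\Pmnf(\vec I)$ or $\Plnf(\vec I)$, and let $\R=\P\ast\dot\Q$, where $\dot\Q$ is forced to be countably closed. We write $\sqsubseteq$ for end-extension and $\sqsubset$ for proper end-extension.

For $a=(p,\dot q)\in\R$, let $\stem(a)=\stem(p)$ and $\osucc(a)=\osucc_p(\stem(p))$. A subset of $\osucc(a)$ is \emph{null} if it belongs to $I_{|\stem(a)|}$, and \emph{positive} otherwise. Let $p\rest s$ be the set of nodes of $p$ comparable with $s$. For $\xi\in\osucc(a)$, let
\[
a^\xi=(p\rest(\stem(p)\cat{\xi}),\dot q).
\]
These conditions form a maximal antichain below $a$. We call $b$ a \emph{direct extension} of $a$, and write $b\le^*a$, if $b\le a$ and $\stem(b)=\stem(a)$. We call $a$ \emph{$\mu$-complete} if for every $c\le a$, any union of fewer than $\mu$ null subsets of $\osucc(c)$ is null.

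Suppose that $A\subseteq\osucc(a)$ is positive and $b_\xi\le^*a^\xi$ for $\xi\in A$. Taking the union of the trees and mixing the names gives $b\le^*a$ such that $\osucc(b)=A$ and $b^\xi\le^*b_\xi$ for $\xi\in A$. We call this \emph{gluing}.

A \emph{fusion system} is a family of conditions $\seq{a_u}{u\in U}$, indexed by a nonempty tree of finite sequences, such that for each $u\in U$ the set $\osucc_U(u)$ is a positive subset of $\osucc(a_u)$, and $a_{u\cat{\xi}}\le^*a_u^\xi$ for all $\xi\in\osucc_U(u)$.

\begin{lemma}\label{fusion}
Every fusion system has a \emph{fusion}, that is, a condition $b\le^*a_\emptyset$ such that:
\begin{enumerate}
\item $b$ forces that the $u$ for which $a_u$ is in the generic filter form an infinite branch of $U$;
\item for every $c\le b$ there is $u\in U$ with $c\le^*a_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_u=(p_u,\dot q_u)$ and $s_u=\stem(a_u)$. Then $s_u\cat{\xi}\sqsubseteq s_{u\cat{\xi}}$, with equality in the Laver case. So the initial segments of the $s_u$ form a tree $p\in\P$ whose splitting nodes are exactly the $s_u$, and $p\rest s_u\subseteq p_u$. If $G$ is $\P$-generic and $p\in G$, then there is a unique branch $x$ of $U$ with $p\rest s_{x\rest n}\in G$ for all $n$. The interpretations of the names $\dot q_{x\rest n}$ form a descending sequence. Let $\dot q$ name a lower bound, and let $b=(p,\dot q)$.

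We have $(p\rest s_u,\dot q)\le a_u$ for all $u$, and conditions with incomparable indices are incompatible. This gives (1). If $c\le b$, then $\stem(c)$ is a splitting node $s_u$ of $p$, so $c\le^*a_u$.
\end{proof}

\begin{lemma}\label{decision}
Suppose that $X$ is an infinite set and $a\Vdash\dot z\in X$.
\begin{enumerate}
\item There are $b\le^*a$ and $Y\subseteq X$ such that $|Y|\le\kappa$ and $b\Vdash\dot z\in Y$.
\item If $a$ is $|X|^+$-complete, then some $b\le^*a$ decides $\dot z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In either case, call $c\le a$ \emph{bad} if it has no direct extension of the required kind. If $c^\xi$ is not bad for a positive set of $\xi$, then gluing shows that $c$ is not bad. For (1) we take the union of the sets $Y$, and for (2) we first make the decided value constant on a positive set. So if $a$ is bad, there is a fusion system of bad conditions. Extend its fusion to a condition deciding $\dot z$. This contradicts Lemma \ref{fusion}(2).
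\end{proof}

The next lemma packages the usual open game argument. It lets us treat certain descending sequences as though they had lower bounds, provided that the possible goals are listed in advance.

\begin{lemma}\label{transfer}
Let $X$ be infinite and let $a$ be $|X|^+$-complete. Let $\varphi_{i,n}$, for $i\in X$ and $n<\omega$, be instances of a formula of the forcing language. Then one can assign to each $c\le a$ a null set $Z(c)\subseteq\osucc(c)$ so that the following holds.

Call $\seq{c_n}{n<\omega}$ a \emph{$Z$-run} if $c_0\le a$ and for each $n$ there is $\xi\in\osucc(c_n)\setminus Z(c_n)$ with $c_{n+1}\le^*c_n^\xi$. If $\seq{c_n}{n<\omega}$ is a $Z$-run, $i\in X$, and $c_{n+1}\Vdash\varphi_{i,n}$ for all $n$, then a single $b\le^*c_0$ forces $\varphi_{i,n}$ for all $n$.
\end{lemma}

\begin{proof}
Fix $i\in X$. We define a decreasing sequence of sets $W_\alpha$, taking intersections at limits. Let $W_0$ be the set of all pairs $(c,n)$ with $c\le a$ and $n<\omega$. Let $W_{\alpha+1}$ be the set of $(c,n)\in W_\alpha$ for which
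\[
E_\alpha(c,n)=\{\xi\in\osucc(c):\exists d\le^*c^\xi\ (d\Vdash\varphi_{i,n}\text{ and }(d,n+1)\in W_\alpha)\}
\]
is positive. The sequence stabilizes at a set $W_\infty$. If $(c,n)\in W_\alpha\setminus W_{\alpha+1}$, we say that $(c,n)$ has rank $\alpha$, and we let $Z_{i,n}(c)$ be the null set $E_\alpha(c,n)$. If $(c,n)\in W_\infty$, we let $Z_{i,n}(c)=\emptyset$. Having done this for every $i$, let $Z(c)=\bigcup_{i,n}Z_{i,n}(c)$. This set is null by completeness.

Now take a $Z$-run and an index $i$ as in the statement, and consider the sets $W_\alpha$ for this $i$. If $(c_n,n)$ has rank $\alpha$, then $(c_{n+1},n+1)\notin W_\alpha$, so it has smaller rank. Hence $(c_0,0)\in W_\infty$. We can therefore build a fusion system with $a_\emptyset=c_0$ such that $(a_u,|u|)\in W_\infty$ and $a_{u\cat{\xi}}\Vdash\varphi_{i,|u|}$ for all indices. Its fusion is as required.
\end{proof}

For each countable limit ordinal $\delta$, fix a strictly increasing cofinal sequence $\seq{\ell^\delta_n}{n<\omega}$ in $\delta$. A \emph{suitable model} is a countable $M\prec H(\chi)$, for a large regular $\chi$, that contains the objects fixed so far in the argument at hand. If $Z,c\in M$, then $M$ contains an element of $\osucc(c)\setminus Z(c)$. This allows us to build $Z$-runs whose terms all lie in $M$, although the run itself need not be in $M$.

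\begin{lemma}\label{preservation}
Let $a\in\R$ and let $\lambda$ be regular and uncountable.
\begin{enumerate}
\item If $\lambda>\kappa$, or if $a$ is $\lambda^+$-complete, then $a\Vdash\cf(\lambda)>\omega$.
\item If $a$ is $(2^{\aleph_0})^+$-complete, then $a$ forces that there are no new reals.
\item If $a$ is $\aleph_2$-complete, then $a$ forces that the stationary subsets of $\omega_1$ in $V$ remain stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses pass to extensions of $a$, so it is enough to find one extension that deals with a given name.

(1) Suppose $a\Vdash\dot f:\omega\to\lambda$. If $\lambda>\kappa$, use Lemma \ref{decision}(1) to build a fusion system below $a$ in which $a_u$ forces $\dot f(|u|)$ into a set $Y_u\subseteq\lambda$ of size at most $\kappa$. The fusion forces the range of $\dot f$ into the bounded set $\bigcup_uY_u$. If $a$ is $\lambda^+$-complete, apply Lemma \ref{transfer} to the statements ``$\dot f(n)<\delta$'' for $\delta<\lambda$. By Lemma \ref{decision}(2) there is a $Z$-run in which $c_{n+1}$ decides $\dot f(n)$. Use any $\delta$ above the decided values.

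(2) Given a name $\dot f$ for an element of ${}^\omega2$, argue in the same way with the statements ``$\dot f(n)=x(n)$'' for $x\in{}^\omega2$.

(3) By (1), $a$ forces that $\omega_1$ is preserved. Let $S$ be stationary and let $\dot C$ name a club. Apply Lemma \ref{transfer} to the statements ``$\dot C\cap[\ell^\delta_n,\delta)\ne\emptyset$'' for limit $\delta<\omega_1$. Take a suitable $M$ with $\delta=M\cap\omega_1\in S$. Build a $Z$-run with terms in $M$ in which $c_{n+1}$ decides $\min(\dot C\setminus\ell^\delta_n)$. The decided values lie in $M$, hence below $\delta$. So some extension of $a$ forces $\delta\in\dot C$.
\end{proof}

\section{Weak Approximation and the Continuum Hypothesis}

We keep the notation of the previous section. The first step makes no assumption on the ideals.

\begin{proposition}\label{narrow}
Let $\lambda$ be regular and uncountable. Suppose $a$ forces that $\cf(\lambda)>\omega$ and that $\dot F$ is a fresh function on $\lambda$. Then there are $b\le a$ and a set $T\subseteq{}^{<\lambda}\ON$, closed under initial segments, such that:
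\begin{enumerate}
\item $\lambda\le|T|<\kappa_n$ for some $n$, and $b$ forces that $\dot F\rest\alpha\in T$ for all $\alpha<\lambda$;
\item for all $c\le b$ and $\alpha<\lambda$, there are $d_0,d_1\le^*c$ and incomparable $t_0,t_1\in T$ of length greater than $\alpha$ such that $d_j\Vdash t_j\sqsubset\dot F$ for $j<2$;
\item if $\lambda=\omega_1$, then $b$ is $\aleph_2$-complete.
\end{enumerate}
\end{proposition}

\begin{proof}
We first arrange that direct extensions decide long initial segments of $\dot F$.

\begin{claim}\label{star}
There is $a'\le a$ such that whenever $c\le a'$ and $c\Vdash\dot\beta<\lambda$, there are $d\le^*c$ and $t\in V$ with $d\Vdash$ ``$t\sqsubset\dot F$ and $\dot\beta<\dom t$''.
\end{claim}

\begin{proof}
Say that $c\le a$ is \emph{obstructed by $\dot\beta$} if $c\Vdash\dot\beta<\lambda$ and there are no such $d$ and $t$. Build a fusion system with $a_\emptyset\le^*a$ and $\osucc_U(u)=\osucc(a_u)$, choosing at each step an obstructed direct extension if one exists. Then each $a_u$ either is obstructed by some name $\dot\beta_u$ or has no obstructed direct extension. In the second case let $\dot\beta_u$ name $0$.

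The fusion forces that only countably many $a_u$ are in the generic filter, and hence that the corresponding ordinals $\dot\beta_u$ are bounded in $\lambda$. So there are $a'$ below the fusion and $t\in V$ such that $a'$ forces that $t\sqsubset\dot F$ and that all these ordinals are less than $\dom t$.

Let $c\le a'$, and take $u$ with $c\le^*a_u$. Then $c$ and $t$ witness that $a_u$ is not obstructed by $\dot\beta_u$. So $a_u$ has no obstructed direct extension, and in particular $c$ is not obstructed.
\end{proof}

For incomparable sequences $t,t'$, let $\Delta(t,t')$ be the first coordinate at which they differ. For $c\le a'$, let
\begin{align*}
T(c)&=\{t:\exists d\le^*c\ (d\Vdash t\sqsubset\dot F)\},\\
B(c)&=\{\Delta(t,t'):t,t'\in T(c)\text{ are incomparable}\}.
\end{align*}
The set $T(c)$ is closed under initial segments. By Claim \ref{star}, it has elements of every length below $\lambda$.

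\begin{claim}\label{cover}
Let $c\le a'$. Then some extension of $c$ forces that all proper initial segments of $\dot F$ lie in $T(c)$. Moreover, $B(c)$ is unbounded in $\lambda$.
\end{claim}

\begin{proof}
If the first statement fails, there is a name $\dot\beta$ such that $c$ forces $\dot\beta<\lambda$ and $\dot F\rest\dot\beta\notin T(c)$. Take $d$ and $t$ from Claim \ref{star}. Then $t\in T(c)$ and $d\Vdash\dot F\rest\dot\beta\sqsubseteq t$, a contradiction.

Since $\dot F$ is forced to be new, it follows that $T(c)$ is not a chain. Given $\alpha<\lambda$, apply this to some $d\le^*c$ that decides $\dot F\rest\alpha$. We get incomparable $t,t'\in T(d)\subseteq T(c)$, and necessarily $\Delta(t,t')\ge\alpha$.
\end{proof}

\begin{claim}\label{constant}
Let $c\le a'$ and let $A\subseteq\osucc(c)$ be positive.
\begin{enumerate}[(i)]
\item If $t_\xi\in T(c^\xi)$ for $\xi\in A$, then there is $t\in{}^{<\lambda}\ON$ such that $\{\xi\in A:t_\xi\sqsubseteq t\}$ is positive.
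\item If $\beta_\xi\in B(c^\xi)$ for $\xi\in A$, then $\xi\mapsto\beta_\xi$ is constant on a positive set.
\item $|A|>\lambda$.
\item $A$ is not a countable union of null sets.
\end{enumerate}
\end{claim}

\begin{proof}
(i) By gluing, find $c'\le^*c$ with $\osucc(c')=A$ such that $(c')^\xi\Vdash t_\xi\sqsubset\dot F$ for $\xi\in A$. Let $\dot\beta$ be a name with $(c')^\xi\Vdash\dot\beta=\dom t_\xi$. Take $d\le^*c'$ and $t$ from Claim \ref{star}. Then $t_\xi\sqsubseteq t$ for all $\xi\in\osucc(d)$.

(ii) Write $\beta_\xi=\Delta(t_\xi,t'_\xi)$ with $t_\xi,t'_\xi\in T(c^\xi)$. Two applications of (i) give $t$, $t'$, and a positive set on which $t_\xi\sqsubseteq t$ and $t'_\xi\sqsubseteq t'$. On this set $\beta_\xi=\Delta(t,t')$.

(iii) Each $B(c^\xi)$ has size $\lambda$. If $|A|\le\lambda$, we can choose pairwise distinct $\beta_\xi\in B(c^\xi)$. Since singletons are null, this contradicts (ii).

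(iv) Suppose that $h:A\to\omega$ has null fibers. Let $\beta_\xi(0)<\beta_\xi(1)<\cdots$ be the first $\omega$ elements of $B(c^\xi)$. Using (ii), choose positive sets $A\supseteq A_0\supseteq A_1\supseteq\cdots$ and ordinals $\gamma_k$ such that every $\xi\in A_k$ satisfies $h(\xi)\ge k$ and $\beta_\xi(h(\xi)-k)=\gamma_k$. Any element of $A_{k+1}$ shows that $\gamma_{k+1}<\gamma_k$. This gives an infinite descending sequence of ordinals.
\end{proof}

Let $n=|\stem(a')|$. There is $\xi\in\osucc(a')$ with $|T((a')^\xi)|<\kappa_n$. Otherwise we could recursively choose pairwise distinct $t_\xi\in T((a')^\xi)$, and then (i) would give a positive set of size less than $\lambda$, contrary to (iii). Fix such a $\xi$, let $T=T((a')^\xi)$, and let $b\le(a')^\xi$ be given by Claim \ref{cover}. Then (1) holds. For $c\le b$ we have $T(c)\subseteq T$, so (2) follows from the unboundedness of $B(c)$.

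For (3), suppose $\lambda=\omega_1$. Let $c\le b$, let $A\subseteq\osucc(c)$ be positive, and let $h:A\to\omega_1$. Applying (i) to sequences $t_\xi$ of length $h(\xi)$, we see that $h$ is bounded on a positive set. By (iv), $h$ has a positive fiber. So $A$ is not a union of $\aleph_1$ null sets.
\end{proof}

We now come to the main step, which takes the place of $\BFP$.

\begin{proposition}\label{coding}
If $\lambda=\omega_1$ and $|T|=\aleph_1$ in Proposition \ref{narrow}, then $\CH$ holds.
\end{proposition}

\begin{proof}
We work below the $\aleph_2$-complete condition $b$. Fix a bijection $e:T\to\omega_1$ and pairwise disjoint stationary sets $S_j\subseteq\omega_1$ for $j<\omega$.

Suppose that all proper initial segments of a sequence $t$ lie in $T$. For $\eta<\dom t$, let
\[
m_t(\eta)=\max\{\gamma\le\eta:\forall\alpha<\gamma\ \ e(t\rest\alpha)<\gamma\}.
\]
The maximum exists because the set is closed and contains $0$. Note that $t\sqsubseteq t'$ implies $m_t\subseteq m_{t'}$, and that if $m_t(\eta)=\gamma$, then $m_t$ is constant on $[\gamma,\eta]$. Let $\dot m$ name $m_{\dot F}$. For $t\in T$ of limit length $\delta$ and for $k<\omega$, let
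\[
\code(t,k)=\{j<\omega:\exists k'\ge k\ \ m_t(\ell^\delta_{k'})\in S_j\}.
\]
There are at most $\aleph_1$ such sets. We will show that every infinite subset of $\omega$ is one of them.

Say that $c\le b$ \emph{can stall at $\gamma$} if for every $\eta\in[\gamma,\omega_1)$ there is $d\le^*c$ forcing $\dot m(\eta)=\gamma$.

\begin{claim}\label{stall}
Every $c\le b$ can stall at club many $\gamma<\omega_1$.
\end{claim}

\begin{proof}
Fix surjections $\pi_\gamma:\omega\to\gamma$ for $0<\gamma<\omega_1$. For $0<\gamma\le\eta<\omega_1$, let $\varphi_{(\gamma,\eta),n}$ be the statement
\[
e(\dot F\rest\pi_\gamma(n))<\gamma\quad\text{and}\quad e(\dot F\rest\gamma)\ne\pi_{\eta+1}(n).
\]
There are $\aleph_1$ indices, so Lemma \ref{transfer} gives an assignment $Z$ below $b$. Let $M$ be suitable and let $\gamma=M\cap\omega_1$. The ordinals of this form contain a club, so it is enough to show that $c$ can stall at $\gamma$.

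Fix $\eta\in[\gamma,\omega_1)$. We build a $Z$-run with terms in $M$, starting from $c_0=c$. Given $c_n$, pick $\xi\in M\cap\osucc(c_n)\setminus Z(c_n)$. Apply Proposition \ref{narrow}(2) inside $M$ to $c_n^\xi$ and $\pi_\gamma(n)$, obtaining $d_0,d_1,t_0,t_1\in M$. Since $t_0$ and $t_1$ are incomparable, some $t_j$ is not an initial segment of $e^{-1}(\pi_{\eta+1}(n))$. Let $c_{n+1}=d_j$. The ordinals $\dom t_j$ and $e(t_j\rest\pi_\gamma(n))$ lie in $M$, hence below $\gamma$. Therefore $c_{n+1}\Vdash\varphi_{(\gamma,\eta),n}$.

By Lemma \ref{transfer}, some $d\le^*c$ forces that $e(\dot F\rest\alpha)<\gamma$ for all $\alpha<\gamma$ and that $e(\dot F\rest\gamma)>\eta$. The first statement gives $\dot m(\eta)\ge\gamma$, and the second excludes every value in $(\gamma,\eta]$.
\end{proof}

Say that $c$ is \emph{poised at $\gamma$} if $c^\xi$ can stall at $\gamma$ for every $\xi\in\osucc(c)$.

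\begin{claim}\label{poised}
For all $c\le b$, $j<\omega$, and $\eta<\omega_1$, some $d\le^*c$ is poised at some $\gamma\in S_j$ with $\gamma>\eta$.
\end{claim}

\begin{proof}
For each $\xi\in\osucc(c)$, Claim \ref{stall} gives $\gamma_\xi\in S_j$ above $\eta$ at which $c^\xi$ can stall. By $\aleph_2$-completeness, $\gamma_\xi$ has a constant value $\gamma$ on a positive set $A$. Obtain $d$ from $c$ by keeping only the successors of the stem that are given by $A$. Then $d^\xi=c^\xi$ for all $\xi\in\osucc(d)=A$.
\end{proof}

Now let $x=\{j_n:n<\omega\}$ be an infinite subset of $\omega$. For limit $\delta<\omega_1$ and $k<\omega$, let $\psi_{(\delta,k),n}$ be the statement
\[
\dot m(\ell^\delta_{k+n})\in\bigcup_{j\in x}S_j\quad\text{and}\quad\exists k'\ge k\ \ \dot m(\ell^\delta_{k'})\in S_{j_n}.
\]
Apply Lemma \ref{transfer} to these statements to get a new assignment $Z$ below $b$. Let $M$ be suitable, let $\delta=M\cap\omega_1$, and let $L=\{\ell^\delta_n:n<\omega\}$.

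\begin{claim}\label{run}
There are a $Z$-run $\seq{c_n}{n<\omega}$ with terms in $M$ and an increasing sequence of ordinals $\gamma_n\in S_{j_n}\cap\delta$ such that for all $n$:
\begin{enumerate}[(i)]
\item $c_n$ is poised at $\gamma_n$;
\item $L\cap[\gamma_n,\gamma_{n+1})\ne\emptyset$;
\item $c_{n+1}\Vdash\dot m(\ell)=\gamma_n$ for every $\ell\in L\cap[\gamma_n,\gamma_{n+1})$.
\end{enumerate}
\end{claim}

\begin{proof}
Claim \ref{poised} and elementarity give $c_0$ and $\gamma_0$. Given $c_n$ and $\gamma_n$, pick $\xi\in M\cap\osucc(c_n)\setminus Z(c_n)$. By (i), $c_n^\xi$ can stall at $\gamma_n$. Together with Claim \ref{poised}, this gives for each $\eta\in[\gamma_n,\omega_1)$ a condition $d_\eta\le^*c_n^\xi$ and an ordinal $h(\eta)\in S_{j_{n+1}}$ above $\eta$ such that $d_\eta$ forces $\dot m(\eta)=\gamma_n$ and is poised at $h(\eta)$. By elementarity we can take the function $\eta\mapsto(d_\eta,h(\eta))$ to be in $M$.

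The closure points of $h$ are unbounded in $\delta$, again by elementarity. Choose a closure point $\varepsilon<\delta$ with $L\cap[\gamma_n,\varepsilon)\ne\emptyset$. The set $L\cap\varepsilon$ is finite, so let $\eta$ be its maximum. Then $\eta\in M$ and $\gamma_n\le\eta<h(\eta)<\varepsilon$. Let $c_{n+1}=d_\eta$ and $\gamma_{n+1}=h(\eta)$. Now $\eta$ is the largest element of $L\cap[\gamma_n,\gamma_{n+1})$, and $c_{n+1}$ forces that $\dot m$ has the value $\gamma_n$ throughout $[\gamma_n,\eta]$.
\end{proof}

Let $k$ be least with $\ell^\delta_k\ge\gamma_0$. By (ii), the interval $[\gamma_0,\gamma_{n+1})$ contains at least $n+1$ points of $L$, so it contains $\ell^\delta_{k+n}$. By (iii), $c_{n+1}$ forces that $\dot m(\ell^\delta_{k+n})$ is one of $\gamma_0,\dots,\gamma_n$. By (ii) and (iii), it also forces $\dot m(\ell^\delta_{k'})=\gamma_n$ for some $k'\ge k$. Hence $c_{n+1}\Vdash\psi_{(\delta,k),n}$ for all $n$.

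By Lemma \ref{transfer}, a single condition below $b$ forces all the $\psi_{(\delta,k),n}$. Extend it to force $\dot F\rest\delta=t$ for some $t\in T$. Since the $S_j$ are disjoint, the first clauses of these statements give $\code(t,k)\subseteq x$. The second clauses give $x\subseteq\code(t,k)$. As $x$ was arbitrary, $2^{\aleph_0}=\aleph_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that (a) fails and that $V[G\ast H]$ contains a fresh function on $\lambda$. By countable closure, $\lambda$ has uncountable cofinality in $V[G\ast H]$. Choose a name $\dot F$ and $a\in G\ast H$ satisfying the hypothesis of Proposition \ref{narrow}. The conditions $b$ given by that proposition are dense below $a$, so we may take $b\in G\ast H$. Its tree satisfies $\lambda\le|T|<\aleph_2$. Hence $\lambda=|T|=\aleph_1$, and $b$ is $\aleph_2$-complete. By Proposition \ref{coding}, $\CH$ holds in $V$. Then Lemma \ref{preservation}(2) gives (b).

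Conversely, if (a) holds, then the characteristic function of a cofinal subset of $\lambda$ of order type $\omega$ is fresh.

If (b) holds, we argue as in \cite{CK}. As there are no new reals, $\omega_1$ is preserved and there are no new $\omega$-sequences in any ordinal below $\omega_2^V$. The union of the stems of the conditions in $G$ is a new $\omega$-sequence, so it is cofinal in $\omega_2^V$. Hence $|\omega_2^V|=\aleph_1$ in $V[G]$, and so there is a new subset of $\omega_1$. Its characteristic function is fresh because there are no new reals. Since (a) fails in this case, the first paragraph also shows that $\CH$ holds in $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideals} and Theorem \ref{main}]
Part (1) of the corollary follows from Theorem \ref{general} and Lemma \ref{preservation}(1).

For (2), first suppose that $I$ is $\aleph_2$-complete. By Lemma \ref{preservation}, $\P$ preserves $\omega_1$, and under $\CH$ it adds no reals. So by Theorem \ref{general}, the weak $\omega_1$-approximation property holds exactly when $\CH$ fails.

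Now suppose that $I$ is countably complete but not $\aleph_2$-complete. Then there are $A\notin I$ and $h:A\to\omega_1$ such that the preimage of every countable set is in $I$. The condition ${}^{<\omega}A$ forces that $h$ maps the range of the generic sequence cofinally into $\omega_1^V$. So the property fails.

Theorem \ref{main} is the case of $\Pmnf(I)$ for the bounded ideal.
\end{proof}

\section{Higher Namba Forcing and Guessing Models}

Classical Namba forcing adds a fresh function on $\aleph_2$, so we need another forcing for Theorem \ref{mm}. In this section let $\kappa_n=\aleph_{n+2}$, let $I_n$ be the bounded ideal on $\kappa_n$, and let $\P=\Plnf(\vec I)$. Cox and Krueger use a diagonal forcing of this kind with ideals obtained from measurable cardinals. We can use the bounded ideals if we first add Cohen reals. Adding reals to obtain approximation is a familiar device from work of Hamkins \cite{Hamkins} and Mitchell \cite{Mitchell}.

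\begin{fact}[{\cite{Mitchell}; see also \cite[Lemma 3.4]{CK}}]\label{cohen}
The forcing $\Add(\omega,\omega_1)$ has the $\omega_1$-approximation property, and hence the weak $\lambda$-approximation property for every regular uncountable $\lambda$.
\end{fact}

\begin{proposition}\label{diagonal}
Assume $2^{\aleph_0}<\aleph_\omega$. Let $\mathbb S=\Add(\omega,\omega_1)\ast\dot\P\ast\dot\Q$, where $\dot\P$ is computed in the Cohen extension and $\dot\Q$ is forced to be countably closed. Then $\mathbb S$ preserves stationary subsets of $\omega_1$ and has the weak $\lambda$-approximation property for every regular uncountable $\lambda$. It adds a sequence $g:\omega\to\aleph_\omega^V$ whose range is not contained in any countable set of $V$.
\end{proposition}

\begin{proof}
Let $K$ be $\Add(\omega,\omega_1)$-generic, and work in $W=V[K]$ with $\R=\P\ast\dot\Q$. Cofinalities, stationary sets, and the size of the continuum are preserved in passing to $W$. By Hausdorff's formula, $\aleph_n^{\aleph_0}<\aleph_\omega$ for all $n$.

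A condition with a stem of length $n$ is $\aleph_{n+2}$-complete. So for each cardinal $\mu<\aleph_\omega$ the $\mu^+$-complete conditions are dense. By Lemma \ref{preservation}, $\R$ preserves stationary subsets of $\omega_1$ and forces every regular uncountable cardinal to keep uncountable cofinality. Countable sets are null, so by density the generic sequence $g$ is as stated.

By Fact \ref{cohen}, it remains to refute the following: some $a\in\R$ forces that $\dot F:\lambda\to\ON$ is not in $W$ and that all of its proper initial segments are in $V$. Given such an $a$, apply Proposition \ref{narrow} in $W$ to get $b$ and $T$. Since $|{}^\omega T|<\aleph_\omega$, we may extend $b$ so that it is $|{}^\omega T|^+$-complete. Let $Z$ be given by Lemma \ref{transfer} for the statements ``$y(n)\sqsubset\dot F$'', where $y\in{}^\omega T$.

We proceed as in Silver's branch lemma, defining $c_s\le b$ and $t_s\in T$ for $s\in{}^{<\omega}2$ so that $c_s\Vdash t_s\sqsubset\dot F$. Let $c_\emptyset=b$ and $t_\emptyset=\emptyset$. Given $c_s$, pick $\xi\in\osucc(c_s)\setminus Z(c_s)$. By Proposition \ref{narrow}(2), choose $c_{s\cat{0}},c_{s\cat{1}}\le^*c_s^\xi$ together with corresponding incomparable extensions $t_{s\cat{0}},t_{s\cat{1}}$ of $t_s$.

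For each $x\in{}^\omega2$ in $W$, the sequence $\seq{c_{x\rest n}}{n<\omega}$ is a $Z$-run. So some extension of $b$ forces that $t_x=\bigcup_nt_{x\rest n}$ is an initial segment of $\dot F$. It is a proper initial segment because $\lambda$ is regular and uncountable. Hence $t_x\in V$.

The family $\seq{t_s}{s\in{}^{<\omega}2}$ is a countable family of elements of $V$. By the countable chain condition, it belongs to $V[K\rest\alpha]$ for some $\alpha<\omega_1$. But $x$ can be recovered from $t_x$ and this family. So every real of $W$ lies in $V[K\rest\alpha]$, which is false.
\end{proof}

The passage from this forcing to guessing models follows Viale and Weiss \cite{VialeWeiss} and Cox and Krueger \cite[Section 5]{CK}. It rests on two facts.

\begin{fact}[Baumgartner {\cite[Section 8]{Baumgartner}}]\label{special}
Let $\mathcal T$ be a tree of height and size $\aleph_1$ with at most $\aleph_1$ cofinal branches, and suppose every node lies on one of them. Then a ccc forcing adds $f:\mathcal T\to\omega$ such that for each $t\in\mathcal T$, the set $\{t'\ge t:f(t')=f(t)\}$ is contained in one of those branches.
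\end{fact}

This form comes directly from Baumgartner's construction. One partitions $\mathcal T$ into final segments of its cofinal branches, one for each branch. The set of their least points has no uncountable chain, so it can be specialized by a ccc forcing. Each final segment then receives the color of its least point.

\begin{fact}[Woodin; see the proof of {\cite[Theorem 2.53]{Woodin}}]\label{woodin}
Assume $\MM$, let $\mathbb A$ preserve stationary subsets of $\omega_1$, and let $\chi$ be a sufficiently large regular cardinal. Then for stationarily many $M\in P_{\omega_2}(H(\chi))$ with $\omega_1\subseteq M$, there is a filter $\Gamma\subseteq\mathbb A$ such that $\Gamma\cap M$ meets every dense subset of $\mathbb A$ that belongs to $M$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{mm}]
$\MM$ implies $2^{\aleph_0}=\aleph_2$ \cite{FMS}. So we can take $\mathbb S$ from Proposition \ref{diagonal}, with $\dot\Q$ naming $\Col(\omega_1,|H(\theta)|^V)$. Let $\Lambda$ be the set of regular uncountable cardinals of $V$ below $\theta$.

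In the extension by $\mathbb S$, the set $H(\theta)^V$ has size $\aleph_1$, and each $\lambda\in\Lambda\cup\{\theta\}$ has cofinality $\omega_1$. Choose increasing cofinal maps $\sigma_\lambda:\omega_1\to\lambda$ there. For $\lambda\in\Lambda$, let $\mathcal T_\lambda$ be the tree of all functions in $V$ from some $\sigma_\lambda(i)$ to $\theta$, ordered by end-extension. By weak $\lambda$-approximation, the union of any cofinal branch of $\mathcal T_\lambda$ lies in $V$, and hence in $H(\theta)^V$. So Fact \ref{special} applies to the disjoint sum of the $\mathcal T_\lambda$.

Let $\dot{\mathbb B}$ name the resulting ccc forcing. Then $\mathbb A=\mathbb S\ast\dot{\mathbb B}$ preserves stationary subsets of $\omega_1$. It adds colorings $\dot f_\lambda:\dot{\mathcal T}_\lambda\to\omega$ for which the following is forced:
\begin{itemize}
\item[$(\dagger)$] For each $t\in\dot{\mathcal T}_\lambda$, there is $h:\lambda\to\theta$ in $H(\theta)^V$ that extends every $t'\in\dot{\mathcal T}_\lambda$ with $t\sqsubseteq t'$ and $\dot f_\lambda(t')=\dot f_\lambda(t)$.
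\end{itemize}

Take $M\prec H(\chi)$ and $\Gamma$ as in Fact \ref{woodin}, with $\theta$, $\mathbb A$, and names for all of the objects above in $M$. Let $N=M\cap H(\theta)$. The sets $N$ obtained in this way form a stationary subset of $P_{\omega_2}(H(\theta))$, and we check that each has the three required properties.

Let $\lambda\in(\Lambda\cap N)\cup\{\theta\}$. Conditions in $\Gamma\cap M$ decide each $\dot\sigma_\lambda(i)$ to be an ordinal $\sigma^\Gamma_\lambda(i)\in N$. By genericity over $M$, the function $\sigma^\Gamma_\lambda$ is increasing and cofinal in $N\cap\lambda$. So $N$ has uniform cofinality $\omega_1$.

In the same way, $\Gamma$ interprets $\dot g$ as a function $g^\Gamma:\omega\to N\cap\aleph_\omega$. If $y\in N$ is countable, then the conditions that decide some value of $\dot g$ to be an ordinal outside $y$ form a dense set in $M$. So $y$ does not cover the range of $g^\Gamma$, and $N$ is not internally unbounded.

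Finally, let $\lambda\in\Lambda\cap N$. In some $\omega_1$-preserving extension of $V$, let $F:\sup(N\cap\lambda)\to\ON$ have cofinally many initial segments in $N$. Then $t_i=F\rest\sigma^\Gamma_\lambda(i)$ belongs to $N$ for each $i<\omega_1$. So some condition in $\Gamma\cap M$ forces $t_i\in\dot{\mathcal T}_\lambda$ and $\dot f_\lambda(t_i)=n_i$, for some $n_i<\omega$. Let $J\subseteq\omega_1$ be an uncountable set on which $n_i$ is constant, and let $i_0=\min J$. Some condition in $\Gamma\cap M$ forces that a particular $h\in N$ witnesses $(\dagger)$ for $t_{i_0}$. Since $\Gamma$ is a filter, $t_i\sqsubseteq h$ for every $i\in J$. Hence $h$ extends $F$.
\end{proof}

Two problems are left open by these arguments.

\begin{enumerate}
\item Does Namba forcing over the bounded ideal on $\kappa$ have the weak $\omega_1$-approximation property for every regular $\kappa$ with $\aleph_2\le\kappa\le2^{\aleph_0}$? Proposition \ref{narrow} reduces this to trees of size less than $\kappa$, while Proposition \ref{coding} treats trees of size $\aleph_1$.
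\item Which ideals on $\aleph_2$ that are not countably complete give Namba forcings that preserve $\omega_1$? If $\CH$ fails, then by Theorem \ref{general} these are exactly the ones among them that give the weak $\omega_1$-approximation property.
\end{enumerate}

\end{document}
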